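\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{qu}[equation]{Question}

\newcommand\ind{\operatorname{\mathsf{ind}}}
\newcommand\End{\operatorname{\mathsf{End}}}
\newcommand\Br{\operatorname{\mathsf{Br}}}
\newcommand\Nrd{\operatorname{\mathsf{Nrd}}}
\newcommand\Nrp{\operatorname{\mathsf{Nrp}}}
\newcommand\Ad{\operatorname{\mathsf{Ad}}}
\newcommand{\can}{\mathsf{can}}
\newcommand{\disc}{\mathsf{disc}}
\newcommand{\Hyp}{\mathsf{Hyp}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\PSim}{\mathbf{PSim}}
\newcommand{\vf}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\mg}[1]{{#1}^{\times}}
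\newcommand{\sq}[1]{{#1}^{\times 2}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\la\!\la}
\newcommand{\rra}{\ra\!\ra}
\newcommand{\an}{\mathsf{an}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\M}{\mathbb{M}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Similitudes when $\I^4=0$]{Similitudes when $\I^4=0$: optimal hypotheses and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $R$-equivalence on the group of proper projective similitudes of an involution that is symplectic, or orthogonal with trivial Clifford invariant. Archita and Becher proved that, over a field of $u$-invariant at most $8$, the multiplicative group is generated by norms from $2$-extensions that make the involution hyperbolic, so that there is only one $R$-equivalence class. For algebras of even coindex, we replace their hypothesis by $\I^4=0$, which is also necessary among nonreal fields. For arbitrary coindex, we raise the bound from $8$ to $11$, which is optimal. Triviality of $R$-equivalence persists when the field and its quadratic extensions have $u$-invariant at most $15$, and it fails for $16$. Finally, we answer negatively their question on orthogonal involutions of trivial discriminant, by examples over $\qq_p(X)$ and $\cc(X,Y,Z)$.

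\medskip\noindent
{\sc Keywords:} Adjoint algebraic group, $R$-equivalence, algebra with involution, similarity factor, Clifford algebra, Pfister form, $2$-extension, $u$-invariant

\medskip\noindent
{\sc Classification (MSC 2020):} 11E04, 11E57, 11E81, 14E08, 20G15
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic different from $2$, and let $A$ be a central simple $K$-algebra of even degree with a $K$-linear involution $\s$. The proper projective similitudes of $(A,\s)$ form an adjoint group $\PSim^+(A,\s)$ of type $C$ or $D$. Merkurjev \cite{Mer96} expressed its group of $R$-equivalence classes in terms of similarity factors and of norms from the finite extensions over which $\s$ is hyperbolic.

Let $\I^nK$ denote the $n$th power of the fundamental ideal of the Witt ring of $K$. Our starting point is \cite[Question~1.2]{AB26}, which for function fields of $p$-adic curves goes back to \cite[p.~1028]{PS17}.

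\begin{qu}[Archita--Becher]\label{Q}
Is $\PSim^+(A,\s)(K)/R$ trivial whenever $\I^4K=0$ and $\s$ is symplectic or orthogonal of trivial discriminant?
\end{qu}

As in \cite{AB26}, we write $(A,\s)\in\I^3$ if $\s$ is symplectic and $4$ divides $\deg A$, or if $\s$ is orthogonal with trivial discriminant and trivial Clifford invariant. A \emph{$2$-extension} is a field extension obtained by a finite succession of quadratic extensions. We denote by $\G(A,\s)$ the group of similarity factors, and by $\Hyp_2(A,\s)$ the subgroup generated by the nonzero norms from $2$-extensions over which $\s$ is hyperbolic. If these two groups coincide, then $\PSim^+(A,\s)(K)/R$ is trivial.

Extending \cite{PS15} and \cite{PS17}, Archita and Becher proved that
$$\Hyp_2(A,\s)=\G(A,\s)=\mg K$$
for $(A,\s)\in\I^3$ when the $u$-invariant $u(K)$ is at most $8$ \cite[Theorem~7.5]{AB26}. Under the weaker hypothesis $\I^4K=0$, they obtained this for $\ind A\leq 2$ \cite[Theorem~6.3]{AB26}. We strengthen these results as follows. The \emph{coindex} of $A$ is the integer $\deg A/\ind A$.

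\begin{thm}\label{intro}
Let $(A,\s)\in\I^3$.
\begin{enumerate}[$(a)$]
\item If $\I^4K=0$ and $A$ has even coindex, then $\Hyp_2(A,\s)=\G(A,\s)=\mg K$.
\item If $\I^4K=0$ and $\ind A\leq 4$, then $\Hyp_2(A,\s)=\G(A,\s)$.
\item If $u(K)<12$, then $\Hyp_2(A,\s)=\G(A,\s)=\mg K$.
\item If $u(L)<16$ for every extension $L/K$ of degree at most $2$, then $\Hyp_2(A,\s)=\G(A,\s)$.
\end{enumerate}
In each of these cases, $\PSim^+(A,\s)(K)/R=\{1\}$.
\end{thm}

In Section~4, we show that when $\I^{n+1}K=0$, any given element of $\mg K$ is a norm at every stage of a tower of quadratic extensions that splits $n$-fold Pfister forms. This is a variant of a transfer principle of Izquierdo and Lucchini Arteche \cite{ILA}. For fields of cohomological dimension at most $3$, the triviality of $R$-equivalence in case $(a)$ can also be deduced from their theorem on norm groups of torsors. Our version needs no hypothesis on extensions of odd degree and produces a single $2$-extension.

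In Section~5, we prove $(a)$ and a converse: a nonreal field $K$ satisfies $\I^4K=0$ if and only if $R$-equivalence is trivial for all $(A,\s)\in\I^3$ of even coindex (Theorem~\ref{iff}). The converse rests on a construction from \cite{BMT04}.

In Section~6, we prove $(b)$, $(c)$ and $(d)$. We show that $(c)$ fails for $u$-invariant $12$ and that $(d)$ fails for $u$-invariant $16$. We also characterise the fields for which the conclusion of $(c)$ holds over all $2$-extensions. One case remains open: we do not know whether $\I^4K=0$ alone implies triviality of $R$-equivalence for $(A,\s)\in\I^3$ of odd coindex and index at least $8$.

In Section~7, we show that the answer to Question~\ref{Q} is negative. There are counterexamples with orthogonal involutions, in every degree divisible by $8$, over the function field of any $p$-adic curve with $p$ odd and of any complex threefold (Corollary~\ref{fields}). These fields have $u$-invariant $8$. Hence the condition on the Clifford invariant cannot be removed from any part of Theorem~\ref{intro}.

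\section{Quadratic forms and $2$-extensions}

All fields have characteristic different from $2$, and all quadratic and hermitian forms are nonsingular. We use the terminology of \cite{Lam05} and \cite{EKM08}. We write $\lla a_1,\dots,a_n\rra=\la1,-a_1\ra\otimes\dots\otimes\la1,-a_n\ra$, and $\hh$ denotes the hyperbolic plane. For a quadratic form $\vf$, we denote by $\vf_\an$ its anisotropic part and by $\G(\vf)$ its group of similarity factors.

The $u$-invariant $u(K)$ is the supremum of the dimensions of the anisotropic quadratic forms over $K$. Thus $u(K)<16$ implies that $\I^4K=0$. For a finite extension $L/K$, we set $\N^\ast_{L/K}=\N_{L/K}(\mg L)$.

\begin{thm}[Merkurjev]\label{Merk}
The Clifford invariant $c:\I^2K\to\Br_2(K)$ is surjective. In particular, $\Br_2(K)$ is generated by the classes of quaternion algebras.
\end{thm}
\begin{proof}
See \cite{Mer81}.
\end{proof}

For $m\geq1$, the Clifford invariants of the $2m$-dimensional forms in $\I^2K$ are precisely the sums of $m-1$ classes of quaternion algebras; see \cite[\S38]{EKM08}. In particular, they have index at most $2^{m-1}$.

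\begin{prop}\label{up}
If $\I^nK=0$, then $\I^nL=0$ for every $2$-extension $L/K$.
\end{prop}
\begin{proof}
Apply \cite[Cor.~35.8]{EKM08} to each quadratic step.
\end{proof}

The next observation is due to Elman and Lam \cite[Prop.~2.2]{EL73}.

\begin{lem}\label{one}
Let $a\in\mg K$, and let $\vf$ be a quadratic form over $K$ with $\dim\vf\geq2$ such that $\lla a\rra\otimes\vf$ is isotropic. Then $\vf$ has a subform similar to $\lla d\rra$ for some $d\in\mg K$ with $a\in\N^\ast_{K(\sqrt d)/K}$. In particular, $\vf_{K(\sqrt d)}$ is isotropic.
\end{lem}
\begin{proof}
If $\vf$ is isotropic, take $d=1$. Otherwise there are nonzero vectors $v,w$ with $\vf(v)=a\vf(w)$. The restriction of $\vf$ to a plane containing $v$ and $w$ is isometric to $\vf(w)\lla d\rra$ for some $d\in\mg K$, and then $\lla d\rra$ represents $a$.
\end{proof}

The following lemma adapts the argument of \cite[Lemma~7.4]{AB26}.

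\begin{lem}\label{two}
Let $n\geq2$ be such that $u(K)<2n$, and let $\vf$ be a quadratic form over $K$ with $\dim\vf\geq n+2$. Then $\mg K$ is generated by the groups $\N^\ast_{L/K}$ for the $2$-extensions $L/K$ with $\dim(\vf_L)_\an\leq\dim\vf-4$.
\end{lem}
\begin{proof}
Let $a\in\mg K$. By Lemma~\ref{one}, we have $\vf\simeq\beta\perp\psi$, where $\beta$ is similar to $\lla d\rra$ and $a\in\N^\ast_{K(\sqrt d)/K}$. As $\dim\psi\geq n$, the same lemma gives, for each $b\in\mg K$, a subform of $\psi$ similar to $\lla d_b\rra$ with $b\in\N^\ast_{K(\sqrt{d_b})/K}$. Set $L_b=K(\sqrt d,\sqrt{d_b})$. Then $\dim(\vf_{L_b})_\an\leq\dim\vf-4$. Moreover $b^2\in\N^\ast_{L_b/K}$, because $[L_b:K(\sqrt{d_b})]\leq2$. Hence it suffices to show that $a\in\sq K\N^\ast_{L_a/K}$.

If $[L_a:K]\leq2$, then $L_a$ is $K(\sqrt d)$ or $K(\sqrt{d_a})$, and this is clear. Assume that $[L_a:K]=4$. Choose $z=x+y\sqrt d$ and $z'=x'+y'\sqrt{d_a}$, with $x,y,x',y'\in K$, both of norm $a$. Since $dd_a\notin\sq K$, the elements $x$ and $x'$ are not both zero. Changing the sign of $z'$ if necessary, we may assume that $x+x'\neq0$. Then
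$$\N_{L_a/K(\sqrt d)}(z+z')=z^2+2x'z+a=2(x+x')z,$$
and therefore $\N_{L_a/K}(z+z')=4(x+x')^2a$.
\end{proof}

\section{Involutions, similitudes and reduced norms}

We refer to \cite{KMRT98} for algebras with involution. All involutions are of the first kind. We write $\Ad(h)$ for the algebra with involution adjoint to a quadratic, hermitian or skew-hermitian form $h$, and $\sim$ denotes Brauer equivalence.

For a central simple $K$-algebra $A$, we set $\Nrd^\ast_A=\Nrd_A(\mg A)$. This group is the union of the groups $\N^\ast_{L/K}$ for the finite extensions $L/K$ that split $A$, so it depends only on the Brauer class $[A]$. The coindex of $A$ is even if and only if $A\simeq\M_2(A')$ for some central simple $K$-algebra $A'$. This property is preserved under scalar extension, and it holds whenever $A$ carries a hyperbolic involution.

Let $(A,\s)$ be a $K$-algebra with involution of degree $2m$. Then
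$$\G(A,\s)=\{\s(g)g\mid g\in\mg A\}\cap\mg K.$$
We denote by $\Hyp(A,\s)$ the group generated by the $\N^\ast_{L/K}$ for all finite extensions $L/K$ such that $\s_L$ is hyperbolic. We denote by $\Hyp_2^\ast(A,\s)$ the union of the $\N^\ast_{L/K}$ for those among them that are $2$-extensions, so that $\Hyp^\ast_2(A,\s)$ generates $\Hyp_2(A,\s)$. For a $2$-extension $L/K$, the norm $\N_{L/K}$ maps $\Hyp_2^\ast(A_L,\s_L)$ into $\Hyp_2^\ast(A,\s)$.

\begin{thm}[Merkurjev]\label{R}
Let $\s$ be symplectic or orthogonal of trivial discriminant. Then $\sq K\Hyp(A,\s)\subseteq\G(A,\s)$ and
$$\PSim^+(A,\s)(K)/R\simeq\G(A,\s)/\sq K\Hyp(A,\s).$$
Furthermore, $a^m\in\Nrd_A^\ast$ for every $a\in\G(A,\s)$.
\end{thm}
\begin{proof}
Under the hypothesis, every $a\in\G(A,\s)$ is the multiplier of a proper similitude, that is, of one with reduced norm $a^m$; see \cite[(12.23), (13.38)]{KMRT98} and \cite[Prop.~3.1]{AB26}. The rest is \cite[Theorem~1]{Mer96}.
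\end{proof}

If $\s$ is orthogonal of trivial discriminant, then its Clifford algebra is a product $C_1\times C_2$ of two central simple $K$-algebras of degree $2^{m-1}$. We call them the \emph{Clifford components} of $\s$. The Clifford invariant of $\s$ is said to be \emph{trivial} if one of them is split.

\begin{prop}\label{Cliff}
Let $\s$ be orthogonal.
\begin{enumerate}[$(a)$]
\item Assume that $\disc(\s)$ is trivial. If $m$ is even, then $[C_1]+[C_2]=[A]$. If $m$ is odd, then $[C_1]+[C_2]=0$ and $2[C_1]=2[C_2]=[A]$.
\item If $\s$ is hyperbolic, then $(A,\s)\in\I^3$.
\item Let $(A,\s)=(A_1,\s_1)\otimes(A_2,\s_2)$, where $\s_i$ is orthogonal of discriminant $d_i\sq K$, $\deg A_1$ is divisible by $4$ and $\deg A_2$ is even. Then $\disc(\s)$ is trivial, and one Clifford component of $\s$ is Brauer equivalent to $(d_1,d_2)_K$.
\end{enumerate}
\end{prop}
\begin{proof}
See \cite[(9.12)]{KMRT98} for $(a)$ and \cite[(7.3), (8.31)]{KMRT98} for $(b)$. Part $(c)$ is due to Tao \cite{Tao95}; see also \cite[p.~150]{KMRT98}.
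\end{proof}

\begin{cor}\label{small}
If $(A,\s)\in\I^3$ and $\ind A\leq2$, then $A$ has even coindex.
\end{cor}
\begin{proof}
Otherwise $\ind A=2$ and $m$ is odd. Then $\s$ is orthogonal, and by Proposition~\ref{Cliff}~$(a)$ neither of its Clifford components is split.
\end{proof}

An \emph{Albert form} of a biquaternion algebra $(a,b)_K\otimes(a',b')_K$ is a $6$-dimensional form that is Witt equivalent to $\lla a,b\rra\perp-\lla a',b'\rra$.

\begin{prop}\label{Albert}
Let $D$ be a biquaternion $K$-algebra with Albert form $\alpha$.
\begin{enumerate}[$(a)$]
\item $\ind D\leq2$ if and only if $\alpha$ is isotropic.
\item $\G(\alpha)=\sq K\Nrd_D^\ast$.
\item Every $a\in\mg K$ with $a^2\in\Nrd^\ast_D$ is a product of norms from extensions $L/K$ with $[L:K]\leq2$ and $\ind D_L\leq2$.
\end{enumerate}
\end{prop}
\begin{proof}
See \cite[(16.5), (16.6)]{KMRT98} for $(a)$ and $(b)$. By \cite[(16.6)]{KMRT98}, the elements in $(c)$ are the spinor norms of $\alpha$. They are therefore products of nonzero elements of the form $b=\alpha(v)\alpha(w)$. For such an element, $\lla b\rra\otimes\alpha$ is isotropic, so Lemma~\ref{one} and $(a)$ apply.
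\end{proof}

\section{Norms in towers of quadratic extensions}

Izquierdo and Lucchini Arteche \cite{ILA} showed how to lower the cohomological dimension of a countable $\ell$-special field of characteristic $0$ by an algebraic extension, in such a way that a given element is a norm from every finite subextension. Here is the analogue for powers of the fundamental ideal.

\begin{thm}\label{tower}
Let $n\geq1$ be such that $\I^{n+1}K=0$. Let $a\in\mg K$, and let $k_0$ be a countable subfield of $K$. Then there exist fields $K=K_0\subseteq K_1\subseteq\cdots$ and a field $k$ with $k_0\subseteq k\subseteq\bigcup_{i\in\nat}K_i$ such that $\I^nk=0$ and, for all $i\in\nat$,
$$[K_{i+1}:K_i]\leq2\quad\text{and}\quad a\in\N^\ast_{K_i/K}.$$
\end{thm}
\begin{proof}
Fix a surjection $\nat\to\nat\times\nat$, $i\mapsto(r(i),s(i))$, with $r(i)\leq i$ for all $i$. Starting with $K_0=K$, $a_0=a$ and $k_0$, we construct fields $K_i$, elements $a_i\in\mg{K}_i$ with $\N_{K_i/K}(a_i)=a$, and an increasing sequence of countable subfields $k_i\subseteq K_i$. As soon as $k_i$ is constructed, we fix a sequence $(\pi_{i,j})_{j\in\nat}$ containing all $n$-fold Pfister forms over $k_i$.

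Suppose that stage $i$ is complete, and set $\pi=\pi_{r(i),s(i)}$. By Proposition~\ref{up}, the form $\lla a_i\rra\otimes\pi$ is hyperbolic over $K_i$. Lemma~\ref{one} yields an extension $K_{i+1}/K_i$ of degree at most $2$ over which $\pi$ is isotropic, and an element $a_{i+1}\in K_{i+1}$ of norm $a_i$. Let $k_{i+1}$ be generated over $k_i$ by the coordinates of a nontrivial zero of $\pi$ over $K_{i+1}$.

Set $k=\bigcup_{i\in\nat}k_i$. Every $n$-fold Pfister form over $k$ equals $\pi_{r(i),s(i)}$ for some $i$. It is therefore isotropic, hence hyperbolic. Thus $\I^nk=0$.
\end{proof}

For $n=2$, we recover a known fact; see \cite[Prop.~2.1]{KP08} and \cite[Prop.~5.2]{AB26}.

\begin{cor}\label{I3}
Assume that $\I^3K=0$, and let $[A]\in\Br_2(K)$. Then every element of $\mg K$ is a norm from a $2$-extension that splits $A$. Hence $\Nrd^\ast_A=\mg K$, and $\G(A,\s)=\mg K$ for every symplectic involution $\s$ on $A$.
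\end{cor}
\begin{proof}
By Theorem~\ref{Merk}, $[A]$ is a sum of classes of quaternion algebras defined over a countable subfield $k_0$. They split over any extension $k/k_0$ with $\I^2k=0$. So Theorem~\ref{tower} gives the first claim. The last claim follows by Theorem~\ref{R}, since symplectic involutions on split algebras are hyperbolic.
\end{proof}

For $n=3$, we combine Theorem~\ref{tower} with the following classification theorem, which builds on the work of Bayer-Fluckiger and Parimala \cite{BFP95}.

\begin{thm}[Lewis--Tignol]\label{LT}
Assume that $\I^3K=0$. Two orthogonal involutions on a central simple $K$-algebra are conjugate if their Clifford algebras are isomorphic as $K$-algebras.
\end{thm}
\begin{proof}
See \cite[Theorem~A]{LT99}.
\end{proof}

The next statement belongs to the same circle of results. We derive its symplectic case from Theorem~\ref{LT}, to make clear that no assumption on extensions of odd degree is involved. The argument combines the proof of \cite[Theorem~3.3]{BST93} with a piece of the exact sequence of Witt groups used in \cite{BFP95}.

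\begin{prop}\label{hyp}
Assume that $\I^3K=0$. If $(A,\s)\in\I^3$ and $A$ has even coindex, then $\s$ is hyperbolic.
\end{prop}
\begin{proof}
Assume first that $\s$ is orthogonal. Since $A$ has even coindex, it carries a hyperbolic orthogonal involution. By Proposition~\ref{Cliff}~$(a)$ and $(b)$, the Clifford algebra of that involution is isomorphic to the one of $\s$. We conclude by Theorem~\ref{LT}.

Assume now that $\s$ is symplectic. We use induction on the least degree of a $2$-extension that splits $A$. The split case is clear, so let $A$ be nonsplit. By Proposition~\ref{up} and the induction hypothesis, $\s_L$ is hyperbolic for some quadratic extension $L=K(\sqrt d)$. Let $D\sim A$ be a division algebra and $\theta$ an orthogonal involution on $D$. Then $\s$ is adjoint to a skew-hermitian form of even rank over $(D,\theta)$.

By a \emph{pair} $(h,\lambda)$ we mean a skew-hermitian form $h$ on a $D$-vector space $V$ together with $\lambda\in\End_D(V)$ such that $\lambda^2=d$ and $h(\lambda x,y)=-h(x,\lambda y)$ for all $x,y\in V$. Then $h'(x,y)=h(x,\lambda y)$ defines a hermitian form $h'$, for which $\lambda$ is again skew-adjoint.

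A hermitian form $g$ on a $D$-vector space $W$ gives a pair $P(g)$ on $W\oplus W$ by
$$h\big((x_1,x_2),(y_1,y_2)\big)=g(x_1,y_2)-g(x_2,y_1),\qquad\lambda(x_1,x_2)=(dx_2,x_1).$$
For this pair, $h$ is hyperbolic and $h'\simeq\lla d\rra\otimes g$.

\smallskip
\emph{Step 1. If $(h,\lambda)$ is a pair and $h'$ is hyperbolic, then $h$ is hyperbolic.}

We argue by induction on the rank. If $V\neq0$, choose $x\neq0$ with $h(x,\lambda x)=0$, and set $U=xD+\lambda(x)D$. As $U$ is stable under $\lambda$, it has the same orthogonal space $U^\perp$ for $h$ and for $h'$, and $U^\perp$ is stable under $\lambda$.

If $h(x,x)=0$, then $U$ is totally isotropic for both forms, and we pass to $U^\perp/U$. Otherwise $h|_U\simeq\lla d\rra\otimes\la h(x,x)\ra$. This form is hyperbolic, since $d$ is a similarity factor of $\la h(x,x)\ra$ by Corollary~\ref{I3}. The form $h'|_U$ is nonsingular and isotropic of rank $2$, so it is hyperbolic as well, and we pass to $U^\perp$.

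\smallskip
\emph{Step 2. If $(h,\lambda)$ is a pair of even rank, then $h$ is hyperbolic.}

After adding a suitable pair $P(g)$, we may assume that the rank is $2r$ with $r>0$ even. Let $(A',\s')=\Ad(h')$. As $\s'(\lambda)=-\lambda$ and $4$ divides $\deg A'$, the discriminant of $\s'$ is represented by $\Nrd_{A'}(\lambda)=(-d)^{(\deg A')/2}$, so it is trivial. The idempotent $\frac12(1+\lambda/\sqrt d)$ shows that $\s'_L$ is hyperbolic. Hence one Clifford component of $\s'$ is split by $L$, so it is Brauer equivalent to $(c,d)_K$ for some $c\in\mg K$.

By Corollary~\ref{I3}, we have $c=\Nrd_D(z)$ for some $z\in\mg D$. The map $s\mapsto zs-s\theta(z)$ sends the symmetric elements of $(D,\theta)$ to the skew-symmetric ones, which form a space of smaller dimension. So there exists $s\in\mg D$ such that $s$ and $zs$ are symmetric. Consider the hermitian form $g=\la s,zs,1,\dots,1\ra$ of rank $r$. Its adjoint involution has discriminant $c\sq K$, by \cite[(7.3)]{KMRT98}.

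By Proposition~\ref{Cliff}~$(a)$ and $(c)$, the Clifford algebras of $\Ad(\lla d\rra\otimes g)$ and of $\Ad(h')$ are isomorphic. By Theorem~\ref{LT}, after scaling $g$ we have $h'\simeq\lla d\rra\otimes g$. Now apply Step~1 to the orthogonal sum of $(h,\lambda)$ and $P(-g)$.

\smallskip
\emph{Step 3. Conclusion.}

Let $(V,h)$ be the anisotropic part of a skew-hermitian form to which $\s$ is adjoint. It has even rank, and $h_L$ is hyperbolic. So $V_L=V\oplus V\sqrt d$ has a totally isotropic $D_L$-submodule $\Lambda$ with $\dim_K\Lambda=\dim_KV$. Since $h$ is anisotropic, we have $\Lambda\cap V=0$. Hence
$$\Lambda=\{\lambda(x)+x\sqrt d\mid x\in V\}$$
for some $\lambda\in\End_D(V)$. As $\Lambda\sqrt d\subseteq\Lambda$, we have $\lambda^2=d$. As $\Lambda$ is totally isotropic, we have $h(\lambda x,y)+h(x,\lambda y)=0$ for all $x,y\in V$. Thus $(h,\lambda)$ is a pair, and Step~2 yields that $V=0$.
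\end{proof}

\section{Algebras of even coindex}

The following statement gives Theorem~\ref{intro}~$(a)$. It requires no bound on $u(K)$ or on $\ind A$.

\begin{thm}\label{even}
Assume that $\I^4K=0$, and let $(A,\s)\in\I^3$. Then $\Hyp_2^\ast(A,\s)$ is the union of the groups $\N^\ast_{L/K}$ for the $2$-extensions $L/K$ such that $A_L$ has even coindex. In particular, if $A$ has even coindex, then
$$\Hyp_2^\ast(A,\s)=\G(A,\s)=\mg K.$$
\end{thm}
\begin{proof}
Assume first that $A$ has even coindex. Finitely many elements of $K$ suffice to describe $(A,\s)$, an isomorphism $A\simeq\M_2(A')$ and, in the orthogonal case, a split factor of the Clifford algebra. Hence $(A,\s)\simeq(A_0,\s_0)_K$ for some $(A_0,\s_0)\in\I^3$ of even coindex over a countable subfield $k_0$ of $K$.

Let $a\in\mg K$, and take $(K_i)_{i\in\nat}$ and $k$ as in Theorem~\ref{tower} for $n=3$. By Proposition~\ref{hyp}, $\s_0$ becomes hyperbolic over $k$. So $\s$ becomes hyperbolic over $\bigcup_iK_i$, and therefore over some $K_i$. Then $a\in\N^\ast_{K_i/K}\subseteq\Hyp^\ast_2(A,\s)$. In view of Theorem~\ref{R}, this proves the second claim.

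In general, let $L/K$ be a $2$-extension such that $A_L$ has even coindex. By Proposition~\ref{up} and the case just treated, we have $\Hyp_2^\ast(A_L,\s_L)=\mg L$, so $\N^\ast_{L/K}\subseteq\Hyp_2^\ast(A,\s)$. Conversely, if $\s_L$ is hyperbolic, then $A_L$ has even coindex.
\end{proof}

For the converse, we use the construction and the obstruction of Berhuy, Monsurr\`o and Tignol; see \cite[Cor.~9]{BMT04}. We carry them out over the given field, without adjoining variables.

\begin{prop}\label{necessary}
Let $K$ be nonreal with $\I^4K\neq0$. Then there exists a $K$-algebra with symplectic involution $(A,\s)$ of degree $8$ and even coindex such that $\PSim^+(A,\s)(K)/R\neq\{1\}$.
\end{prop}
\begin{proof}
We first find an anisotropic Pfister form $\lla e,t,b,c\rra$ in which $e$ is a sum of two squares. If $-1\in\sq K$, then any anisotropic $4$-fold Pfister form will do. Assume that $-1\notin\sq K$. The Witt group of $K$ is $2$-primary torsion. Multiplying an anisotropic $4$-fold Pfister form by a suitable power of $\la1,1\ra$, we obtain an anisotropic Pfister form $\pi$ with $\dim\pi\geq16$ and $\pi\simeq-\pi$. Then $\pi$ represents $-1$, so its pure part represents $-e$, where $e=1+x^2$ for some $x\in K$. By \cite[Chap.~X, Theorem~1.5]{Lam05}, we have $\pi\simeq\lla e,t,b,c,\dots\rra$ for some $t,b,c\in\mg K$, as desired.

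Let $Q=(e,t)_K$, with generators $i,j$ such that $i^2=e$, $j^2=t$ and $ij=-ji$. Let $\tau$ be the orthogonal involution on $Q$ that fixes $i$ and $j$. Since $e$ is a sum of two squares, $\lla e,e\rra$ is hyperbolic. So there exists $w\in K(i)$ with $w\overline w=e$, where $\overline w$ denotes the conjugate of $w$. Let $B=(b,c)_K$, with its canonical involution $\can_B$, and set
$$(D,\theta)=(B,\can_B)\otimes(Q,\tau).$$
Let $\s$ be the involution on $A=\M_2(D)$ adjoint to the hermitian form $\la1,-w\ra$ over $(D,\theta)$. Both $\theta$ and $\s$ are symplectic. For $z=wi^{-1}$, we have
$$\theta(j)j=t\qquad\text{and}\qquad\theta(jz)\,w\,jz=tz^2\overline w=tw.$$
Hence $t\in\G(A,\s)$.

Let $L/K$ be a finite extension such that $\s_L$ is hyperbolic. By Witt cancellation, $w=\theta(y)y$ for some $y\in\mg{D}_L$. We use the pfaffian norm $\Nrp_\theta$, which is the polynomial function on the symmetric elements with $\Nrp_\theta^2=\Nrd_D$ and $\Nrp_\theta(1)=1$; see \cite[\S2]{KMRT98}. It satisfies $\Nrp_\theta(\theta(y)y)=\Nrd_D(y)$, and it restricts to $\N_{K(i)/K}$ on $K(i)$. Indeed, both polynomial identities hold after squaring, and they hold at $1$. Therefore $e=\Nrd_{D_L}(y)$.

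By Proposition~\ref{Albert}~$(b)$, it follows that $\lla e,b,c\rra_L\simeq\lla e,e,t\rra_L$, which is hyperbolic. Scharlau's norm principle \cite[Chap.~VII, Cor.~4.4]{Lam05} now gives
$$\sq K\Hyp(A,\s)\subseteq\G(\lla e,b,c\rra).$$
The group on the right does not contain $t$. We conclude by Theorem~\ref{R}.
\end{proof}

\begin{thm}\label{iff}
For a nonreal field $K$, the following are equivalent:
\begin{enumerate}[$(i)$]
\item $\I^4K=0$.
\item $\Hyp_2^\ast(A,\s)=\mg K$ for every $(A,\s)\in\I^3$ over $K$ of even coindex.
\item $\PSim^+(A,\s)(K)/R=\{1\}$ for every $(A,\s)\in\I^3$ over $K$ of even coindex.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem~\ref{even} gives $(i\Rightarrow ii)$, Theorem~\ref{R} gives $(ii\Rightarrow iii)$, and Proposition~\ref{necessary} gives $(iii\Rightarrow i)$.
\end{proof}

\section{Odd coindex and the $u$-invariant}

By Corollary~\ref{small}, the first case of odd coindex occurs in index $4$. The next statement therefore completes the proof of Theorem~\ref{intro}~$(b)$.

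\begin{thm}\label{ind4}
Assume that $\I^4K=0$. Let $(A,\s)\in\I^3$, where $A$ has index $4$ and odd coindex. Then
$$\Hyp_2(A,\s)=\G(A,\s)=\{a\in\mg K\mid a^2\in\Nrd^\ast_A\}.$$
\end{thm}
\begin{proof}
Write $\deg A=4r$ with $r$ odd. For $a\in\G(A,\s)$, we have $a^{2r}\in\Nrd^\ast_A$ by Theorem~\ref{R}. Since also $a^4\in\Nrd_A^\ast$, we get that $a^2\in\Nrd_A^\ast$.

Conversely, let $a\in\mg K$ with $a^2\in\Nrd^\ast_A$. By Albert's theorem \cite[(16.1)]{KMRT98}, $A$ is Brauer equivalent to a biquaternion algebra. By Proposition~\ref{Albert}~$(c)$, $a$ is a product of norms from $2$-extensions over which $A$ has even coindex. Hence $a\in\Hyp_2(A,\s)$, by Theorem~\ref{even}.
\end{proof}

The following result replaces the bound $8$ in \cite[Theorem~7.5]{AB26} by $11$. It contains parts $(c)$ and $(d)$ of Theorem~\ref{intro}.

\begin{thm}\label{u}
Let $(A,\s)\in\I^3$.
\begin{enumerate}[$(a)$]
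\item If $u(K)<12$, then $\Hyp_2(A,\s)=\G(A,\s)=\mg K$.
\item Assume that $u(K)<16$. If $\ind A=16$, assume further that $u(L)<16$ for every quadratic extension $L/K$. Then $\Hyp_2(A,\s)=\G(A,\s)$. This group equals $\mg K$, except possibly when $A$ has index $4$ and odd coindex.
\end{enumerate}
\end{thm}
\begin{proof}
In both parts we have $\I^4K=0$. Write $\ind A=2^m$. By Theorem~\ref{even} and Corollary~\ref{small}, we may assume that the coindex is odd and that $m\geq2$.

By Theorem~\ref{Merk}, there exists a form $\rho\in\I^2K$ with $c(\rho)=[A]$. We are free to add or remove hyperbolic planes. Call a $2$-extension $L/K$ \emph{reducing} if $\dim(\rho_L)_\an\leq2m$. In that case $\ind A_L\leq2^{m-1}$, so $A_L$ has even coindex, and $\N^\ast_{L/K}\subseteq\Hyp_2(A,\s)$ by Theorem~\ref{even}. To obtain that $\Hyp_2(A,\s)=\mg K$, it thus suffices to show that the norms from reducing extensions generate $\mg K$.

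$(a)$ If $m=2$, let $\rho$ be an Albert form. For every $a\in\mg K$, the $12$-dimensional form $\lla a\rra\otimes\rho$ is isotropic. By Lemma~\ref{one}, $a$ is a norm from a reducing extension. If $m\geq3$, take $\rho$ of dimension $10$, which is possible as $u(K)<12$, and apply Lemma~\ref{two} with $n=6$.

$(b)$ The case $m=2$ is covered by Theorem~\ref{ind4}. If $m=3$, then $A$ is Brauer equivalent to a tensor product of four quaternion algebras, by \cite{Tig78}. So we may take $\rho$ of dimension $10$ and apply Lemma~\ref{two} with $n=8$.

If $m\geq4$, take $\rho$ of dimension $14$. For $m\geq5$, Lemma~\ref{two} with $n=8$ again gives the claim. Let $m=4$ and $a\in\mg K$. By Lemma~\ref{one}, we have $a=\N_{L/K}(b)$ with $b\in\mg L$, where $[L:K]\leq2$ and $\rho_L\simeq\hh\perp\rho'$ for a $12$-dimensional form $\rho'$ over $L$. As $u(L)<16$, Lemma~\ref{two} shows that $b$ is a product of norms from $2$-extensions $M/L$ with $\dim(\rho'_M)_\an\leq8$. The extensions $M/K$ are reducing.
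\end{proof}

Neither bound can be raised. The field in the first example was used by Merkurjev to exhibit a nontrivial kernel of the Rost invariant \cite[Remark~5.1]{CTPS12}. The condition $u(K)<12$ appears in that context in \cite[\S2]{HW20}.

\begin{ex}\label{twelve}
By \cite{Mer91}, there exists a field $k$ with $u(k)=6$ that carries a biquaternion division algebra $D$. Let $K=k(\!(t)\!)$, so that $u(K)=12$. Let $\s$ be any symplectic involution on $A=D_K$. Then $(A,\s)\in\I^3$.

The reduced norm of $D$ is an anisotropic form of degree $4$ over $k$. Hence the $t$-adic values of the elements of $\Nrd_A^\ast$ lie in $4\zz$. Thus $t^2\notin\Nrd^\ast_A$, and $t\notin\G(A,\s)$ by Theorem~\ref{R}. In particular, the condition on the coindex is needed in Theorem~\ref{intro}~$(a)$.
\end{ex}

\begin{ex}
Every finite extension of $K=\cc(X_1,X_2,X_3,X_4)$ has $u$-invariant $16$, and $\lla X_1,X_2,X_3,X_4\rra$ is anisotropic over $K$. By Proposition~\ref{necessary}, we have $\PSim^+(A,\s)(K)/R\neq\{1\}$ for some $(A,\s)\in\I^3$.
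\end{ex}

If we consider a field together with all its $2$-extensions, then Example~\ref{twelve} displays the only obstruction besides $\I^4K$.

\begin{cor}
The following are equivalent:
\begin{enumerate}[$(i)$]
\item $\Hyp_2(A,\s)=\mg L$ for every $2$-extension $L/K$ and every $(A,\s)\in\I^3$ over $L$.
\item $\G(A,\s)=\mg L$ for every $2$-extension $L/K$ and every $(A,\s)\in\I^3$ over $L$.
\item $\I^4K=0$, and $\sq L\subseteq\Nrd^\ast_D$ for every $2$-extension $L/K$ and every biquaternion $L$-algebra $D$.
\end{enumerate}
\end{cor}
\begin{proof}
$(i\Rightarrow ii)$ This follows from Theorem~\ref{R}.

$(ii\Rightarrow iii)$ For a $3$-fold Pfister form $\pi$ over $K$, we have $\Ad(\pi)\in\I^3$, so $\G(\pi)=\mg K$. Hence $\I^4K=0$. For the second condition, apply the last claim of Theorem~\ref{R} to a symplectic involution on $D$.

$(iii\Rightarrow i)$ Write $A\sim Q_1\otimes\dots\otimes Q_n$ with quaternion $L$-algebras $Q_1,\dots,Q_n$. We use induction on $n$, for all $L$ simultaneously. For $n\leq1$, apply Proposition~\ref{up}, Corollary~\ref{small} and Theorem~\ref{even}. Let $n\geq2$. By Proposition~\ref{Albert}~$(c)$, $\mg L$ is generated by norms from $2$-extensions over which $Q_1\otimes Q_2$ has index at most $2$. The induction hypothesis applies over each of them.
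\end{proof}

For involutions in $\I^3$, our results leave the following case of Question~\ref{Q} undecided.

\begin{qu}
Assume that $\I^4K=0$, and let $(A,\s)\in\I^3$ have odd coindex and index at least $8$. Is $\G(A,\s)=\sq K\Hyp(A,\s)$?
\end{qu}

\section{Orthogonal involutions with nontrivial Clifford invariant}

Nontrivial $R$-equivalence classes for orthogonal involutions of nontrivial discriminant are constructed in \cite{Mer96}, \cite[Example~6.1]{PS17}, \cite{AB26b} and \cite{BR26}. For trivial discriminant and $\I^4K=0$, there are none if both Clifford components have index at most $2$, by \cite[Theorem~7.2]{AB26}. We show that this fails already for indices $2$ and $4$.

The idea of starting from an improper similitude of a tensor factor is taken from \cite{BMT04}, where groups of type ${}^1D_{4r}$ that are not $R$-trivial are constructed. The parity argument for reduced norms goes back to \cite{Mer96}. The point here is that the conditions below can be met over fields of $u$-invariant $8$.

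\begin{thm}\label{counter}
Let $v:\mg K\to\zz$ be a discrete valuation whose residue field $k$ has characteristic different from $2$, and let $t\in\mg K$ with $v(t)=1$. Let $a,b,c\in\mg K$ be units for $v$ whose residues $\bar a,\bar b,\bar c$ are such that
$$(\bar a\bar b,\bar c)_k\qquad\text{and}\qquad(\bar a,\bar b)_{k(\sqrt{\bar c})}$$
are both nonsplit. Let $r\geq1$. Then the algebra
$$A=\M_{2r}\big((a,b)_K\big)\otimes(c,t)_K$$
of degree $8r$ and index $4$ carries an orthogonal involution $\s$ of trivial discriminant, with Clifford components of indices $2$ and $4$, such that
$$t\in\G(A,\s)\smallsetminus\sq K\Hyp(A,\s).$$
In particular, $\PSim^+(A,\s)(K)/R\neq\{1\}$.
\end{thm}
\begin{proof}
Let $i_1,j_1$ be anticommuting generators of $B=(a,b)_K$ with $i_1^2=a$ and $j_1^2=b$, and let $\gamma$ be the orthogonal involution on $B$ that fixes both. Let $\s_1$ be the involution on $\M_{2r}(B)$ adjoint to the hermitian form $\la i_1,j_1,1,\dots,1\ra$ over $(B,\gamma)$. It is orthogonal. By \cite[(7.3)]{KMRT98}, its discriminant is represented by $\Nrd_B(i_1)\Nrd_B(j_1)=ab$.

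Let $i_2,j_2$ be anticommuting generators of $Q=(c,t)_K$ with $i_2^2=c$ and $j_2^2=t$. Let $\s_2$ be the involution on $Q$ with $\s_2(i_2)=-i_2$ and $\s_2(j_2)=j_2$. It is orthogonal of discriminant $c\sq K$.

Set $\s=\s_1\otimes\s_2$. For $g=1\otimes j_2$ we have $\s(g)g=t$, so $t\in\G(A,\s)$. By Proposition~\ref{Cliff}, $\s$ has trivial discriminant and its Clifford components satisfy
$$C_1\sim(ab,c)_K\qquad\text{and}\qquad C_2\sim(a,b)_K\otimes(c,abt)_K.$$

The first hypothesis implies that $\ind C_1=2$ and that $\lla\bar c\rra$ is anisotropic. The second one implies that $\la\bar a,\bar b,-\bar a\bar b,-\bar c\ra$ is anisotropic over $k$. Up to scaling, these two forms are the residue forms of an Albert form of $B\otimes(c,t')_K$, for any $t'$ with $v(t')=1$. By Springer's theorem and Proposition~\ref{Albert}~$(a)$, it follows that $\ind A=\ind C_2=4$.

By Proposition~\ref{Cliff}~$(b)$, every extension over which $\s$ is hyperbolic splits $C_1$ or $C_2$. Hence
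$$\Hyp(A,\s)\subseteq\Nrd^\ast_{C_1}\cdot\Nrd^\ast_{C_2}.$$
As $v(t)=1$, it remains to show that $v(\Nrd^\ast_{C_i})\subseteq2\zz$ for $i\in\{1,2\}$. For this we may replace $K$ by its completion.

Let $L/K$ be a finite extension that splits $C_1$ or $C_2$, and let $\ell$ be its residue field. Then $v(\N^\ast_{L/K})=[\ell:k]\zz$, so we need to show that $[\ell:k]$ is even. Suppose that it is odd. Then $(\bar a\bar b,\bar c)_\ell$ is nonsplit, so $L$ does not split $C_1$. Thus $L$ splits $C_2$, and hence $L(\sqrt c)$ splits $(a,b)_K$. Its residue field $\ell(\sqrt{\bar c})$ then splits $(\bar a,\bar b)_k$. But $[\ell(\sqrt{\bar c}):k(\sqrt{\bar c})]=[\ell:k]$ is odd, and this contradicts the second hypothesis.

The last claim follows by Theorem~\ref{R}.
\end{proof}

\begin{ex}
Let $k=k_0(X)$, and let $\varepsilon\in\mg{k}_0$ be a nonsquare. The hypotheses of Theorem~\ref{counter} hold for $(\bar a,\bar b,\bar c)=(\varepsilon,X,1-X)$. Indeed, $(\varepsilon X,1-X)_k\simeq(\varepsilon,1-X)_k$ is nonsplit, and $k(\sqrt{1-X})$ embeds into $k_0(\!(X)\!)$, over which $(\varepsilon,X)$ is nonsplit. We thus obtain involutions as in Theorem~\ref{counter} on
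$$\M_2\big((\varepsilon,X)_K\big)\otimes(1-X,p)_K\qquad\text{over }K=\qq_p(X),$$
where $p$ is an odd prime and $\varepsilon\in\zz$ is a nonsquare modulo $p$, and on
$$\M_2\big((Y,X)_K\big)\otimes(1-X,Z)_K\qquad\text{over }K=\cc(X,Y,Z).$$
\end{ex}

\begin{cor}\label{fields}
Let $K$ be a finite extension of $\qq_p(X)$ for an odd prime $p$, or a finite extension of $\cc(X,Y,Z)$. Then $u(K)=8$ and $\I^4K=0$. Nevertheless, for every $r\geq1$, there exists a $K$-algebra with orthogonal involution $(A,\s)$ of degree $8r$ and trivial discriminant such that $\PSim^+(A,\s)(K)/R\neq\{1\}$.
\end{cor}
\begin{proof}
For the value of $u(K)$, see \cite[Theorem~3.4]{Lee13} and \cite[Chap.~XI, \S6]{Lam05}.

Extend to $K$ the $p$-adic Gauss valuation, respectively the $Z$-adic valuation. The residue field $k$ is a finite extension of $k_0(X)$, where $k_0$ is $\mathbb F_p$, respectively $\cc(Y)$. Let $w_1$ and $w_2$ be extensions to $k$ of the $X$-adic and the $(1-X)$-adic valuation. Their residue fields are finite over $k_0$, so they contain nonsquares.

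By weak approximation, we can choose $\bar a,\bar b,\bar c\in\mg k$ as follows. The element $\bar a$ is a unit with nonsquare residue at $w_1$ and at $w_2$. The element $\bar b$ is a uniformiser at $w_1$ and has residue $1$ at $w_2$. The element $\bar c$ has residue $1$ at $w_1$ and is a uniformiser at $w_2$.

Then $(\bar a\bar b,\bar c)$ is nonsplit over the completion of $k$ at $w_2$. The completion at $w_1$ contains $\sqrt{\bar c}$ and does not split $(\bar a,\bar b)$. Hence Theorem~\ref{counter} applies to any lifts $a,b,c\in\mg K$.
\end{proof}

\begin{thebibliography}{KMRT98}

\bibitem[AB26]{AB26} M.~Archita, K.J.~Becher. Similitudes over fields with $\I^4=0$. Preprint (2026), arXiv:2602.22147.

\bibitem[AB26b]{AB26b} M.~Archita, K.J.~Becher. Non-$R$-trivial proper projective similitudes in type $A_3\equiv D_3$. Preprint (2026), arXiv:2605.09110.

\bibitem[BFP95]{BFP95} E.~Bayer-Fluckiger, R.~Parimala. Galois cohomology of the classical groups over fields of cohomological dimension $\leq2$. \emph{Invent. Math.} 122 (1995), 195--229.

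\bibitem[BST93]{BST93} E.~Bayer-Fluckiger, D.B.~Shapiro, J.-P.~Tignol. Hyperbolic involutions. \emph{Math. Z.} 214 (1993), 461--476.

\bibitem[BR26]{BR26} K.J.~Becher, R.~Rasson. Constructing non-$R$-trivial proper projective similitudes in low transcendence degree. Preprint (2026), arXiv:2612.00405.

\bibitem[BMT04]{BMT04} G.~Berhuy, M.~Monsurr\`o, J.-P.~Tignol. Cohomological invariants and $R$-triviality of adjoint classical groups. \emph{Math. Z.} 248 (2004), 313--323.

\bibitem[CTPS12]{CTPS12} J.-L.~Colliot-Th\'el\`ene, R.~Parimala, V.~Suresh. Patching and local-global principles for homogeneous spaces over function fields of $p$-adic curves. \emph{Comment. Math. Helv.} 87 (2012), 1011--1033.

\bibitem[EKM08]{EKM08} R.~Elman, N.~Karpenko, A.~Merkurjev. \emph{The algebraic and geometric theory of quadratic forms.} AMS Colloq. Publ. 56, 2008.

\bibitem[EL73]{EL73} R.~Elman, T.Y.~Lam. Quadratic forms and the $u$-invariant, I. \emph{Math. Z.} 131 (1973), 283--304.

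\bibitem[HW20]{HW20} Y.~Hu, Z.~Wu. On the Rost divisibility of henselian discrete valuation fields of cohomological dimension $3$. \emph{Ann. K-Theory} 5 (2020), 677--707.

\bibitem[ILA23]{ILA} D.~Izquierdo, G.~Lucchini Arteche. Transfer principles for Galois cohomology and Serre's conjecture II. arXiv:2308.00903.

\bibitem[KMRT98]{KMRT98} M.-A.~Knus, A.~Merkurjev, M.~Rost, J.-P.~Tignol. \emph{The book of involutions.} AMS Colloq. Publ. 44, 1998.

\bibitem[KP08]{KP08} A.~Kulshrestha, R.~Parimala. $R$-equivalence in adjoint classical groups over fields of virtual cohomological dimension $2$. \emph{Trans. Amer. Math. Soc.} 360 (2008), 1193--1221.

\bibitem[Lam05]{Lam05} T.Y.~Lam. \emph{Introduction to quadratic forms over fields.} Grad. Stud. Math. 67, AMS, 2005.

\bibitem[Lee13]{Lee13} D.B.~Leep. The $u$-invariant of $p$-adic function fields. \emph{J. Reine Angew. Math.} 679 (2013), 65--73.

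\bibitem[LT99]{LT99} D.W.~Lewis, J.-P.~Tignol. Classification theorems for central simple algebras with involution (with an appendix by R.~Parimala). \emph{Manuscripta Math.} 100 (1999), 259--276.

\bibitem[Mer81]{Mer81} A.S.~Merkurjev. On the norm residue symbol of degree $2$. \emph{Dokl. Akad. Nauk SSSR} 261 (1981), 542--547.

\bibitem[Mer91]{Mer91} A.S.~Merkurjev. Simple algebras and quadratic forms. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 55 (1991), 218--224.

\bibitem[Mer96]{Mer96} A.S.~Merkurjev. $R$-equivalence and rationality problem for semisimple adjoint classical algebraic groups. \emph{Publ. Math. IH\'ES} 84 (1996), 189--213.

\bibitem[PS15]{PS15} R.~Preeti, A.~Soman. Adjoint groups over $\qq_p(X)$ and $R$-equivalence. \emph{J. Pure Appl. Algebra} 219 (2015), 4254--4264.

\bibitem[PS17]{PS17} R.~Preeti, A.~Soman. Adjoint groups over $\qq_p(X)$ and $R$-equivalence -- revisited. \emph{Proc. Amer. Math. Soc.} 145 (2017), 1019--1029.

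\bibitem[Tao95]{Tao95} D.~Tao. The generalized even Clifford algebra. \emph{J. Algebra} 172 (1995), 184--204.

\bibitem[Tig78]{Tig78} J.-P.~Tignol. Sur les classes de similitude de corps \`a involution de degr\'e $8$. \emph{C. R. Acad. Sci. Paris S\'er. A} 286 (1978), 875--876.

\end{thebibliography}

\end{document}
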